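\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fu}{\mathfrak u}
\newcommand{\hg}{\widehat{\mathfrak g}}
\newcommand{\hh}{\widehat{\mathfrak h}}
\newcommand{\hr}{\widehat\rho}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\bH}{\overline H}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Fh}{F_0^{\mathrm{hom}}}
\newcommand{\Fc}{F_0^{\mathrm{coh}}}
\newcommand{\Wedge}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Coind}{Coind}
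\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title{Determinant formulas for twisted quantum reduction\\ with an arbitrary nilpotent element}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a determinant formula for the standard modules over twisted $W$-algebras, for all good gradations, all twists and all levels. The formula of Kac and Wakimoto is the case of a minimal gradation. We also obtain all irreducible positive energy modules by quantum reduction. For minimal gradations we prove a conjecture of Kac and Wakimoto on the extra factor of the determinant, and the conjectured exactness of the twisted reduction functor.
\end{abstract}

\section{Introduction}

The subject of this paper is the twisted quantum reduction, introduced by Kac and Wakimoto in \cite{KW2} as a sequel to \cite{KRW,KW1}. Its input is a simple finite-dimensional Lie superalgebra $\fg$ with an invariant form, a good pair $(x,f)$, an automorphism $\sigma$ and a level $k$. Its output is a twisted vertex algebra $W_k(\fg,\sigma,x)$, whose modules are the $\sigma$-twisted modules over $W=W_k(\fg,x)$, and a functor $H$ which produces such modules from modules over the twisted affinization $\hg$. The main result of \cite{KW2}, Theorem~4.2, is a determinant formula for the Verma modules when the gradation is minimal (see also \cite{N}). A closed form for one of its factors is conjectured there in Remark~4.2(c).

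For principal $f$ the untwisted determinant is classical \cite{BS}, and the lowest level of the twisted one is found in \cite{KMST}. Arakawa proved that $H$ is exact and takes irreducible modules to irreducible ones or to zero for minimal $f$ and $\sigma=1$ \cite{A1}, and for principal $f$ in a Lie algebra \cite{A2} (cf.\ \cite{DR}). In \cite{A3} he treated the Ramond twist for Lie algebras with an even good gradation, obtaining irreducibility in type $A$ and a weaker property in general. For other nilpotent elements of Lie algebras, such properties were assumed in \cite{DV}. For minimal $f$ in the Ramond sector they are Conjecture~9.11 of \cite{KMP1}, which is still listed as open in \cite{KMP2}.

Here we remove the restrictions on $f$, $\sigma$ and $k$. We grade $\hg=\fu_-\oplus\fl\oplus\fu_+$ so that $ft$ lies in $\fl$. The standard $W$-modules are induced from modules $E$ over the finite $W$-superalgebra of $\fl$. Our main result, Theorem~\ref{th:det}, computes their determinants for every finite-dimensional $E$ in terms of the Casimir operator of $\fl$. Theorem~\ref{th:roots} puts the answer in the form
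\begin{equation}\label{eq:main}
{\det}_r=\prod_{\alpha}\ \prod_{n\ge1}\Bigl(2(\Lambda+\hr\,|\alpha)-n(\alpha|\alpha)\Bigr)^{\tilde p(\alpha)^{n+1}\,m(-n\alpha)\,P(r-n|\alpha|)} .
\end{equation}
Here $\alpha$ runs over the roots of $\fu_+$ with multiplicities, $|\alpha|$ is the degree of $-\alpha$, $\tilde p(\alpha)=(-1)^{p(\alpha)}$, $P$ is the partition function of $W$, and $m$ is a dimension function attached to $E$. We prove \eqref{eq:main} for all irreducible finite-dimensional $E$ when $\fl$ is a Lie algebra, in particular whenever $\fg$ is one. We also prove it, with explicit $m$, for the reductions of generalized Verma modules. For the remaining $E$ over superalgebras we have only the Casimir form of the answer. Formula \eqref{eq:main} is modelled on those of Kac--Kazhdan \cite{KK} and Jantzen \cite{J}, but its proof uses neither.

The basic step is Theorem~\ref{th:comp}, which computes the reduction of all induced and coinduced modules. It refines the tensor decomposition of the complex used in \cite{BT,KW1}. Following the strategy of \cite{A1,A2}, we deduce in Section~\ref{s:exact} that $H$ is exact on suitable categories and yields every irreducible graded $W$-module. The determinant is then computed as the torsion of a complex, by means of Kostant's Laplacian \cite{Ko1}. The two conjectures are proved in Section~\ref{s:min}.

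\section{Graded modules and the twisted complex}

We keep the notation of \cite{KW2}. Thus $\fg=\bigoplus_{j\in\frac12\ZZ}\fg_j$ is graded by $\ad x$, and the centralizer $\fg^f$ of the even element $f\in\fg_{-1}$ lies in $\fg_\le=\bigoplus_{j\le0}\fg_j$. The automorphism $\sigma$ is diagonalizable with eigenvalues of modulus $1$, and preserves $x$, $f$ and the form. The superalgebra $\hg$ is spanned by $K$, $D$ and the $ut^\mu$ with $\sigma u=e^{2\pi i\mu}u$. All modules are $\ZZ/2\ZZ$-graded, and dimensions and determinants are the ordinary ones.

The vertex algebra $C=V_k(\fg)\otimes F_{\rm ch}\otimes F_{\rm ne}$ is generated by the currents $u\in\fg$, the ghosts $\varphi_u$ ($u\in\fg_+$) of charge $1$, the dual ghosts $\varphi^*$ of charge $-1$, and the neutral fields $\Phi_u$ ($u\in\fg_{1/2}$). We put $\Phi_u=0$ on the other $\fg_j$. For $u\in\fg_j$, the fields $u,\varphi_u,\Phi_u$ have conformal weight $1-j$ and the dual ghost has weight $j$. The differential $d$ is the residue of
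\begin{equation}\label{eq:d}
\sum_i\bigl((-1)^{p(u_i)}u_i+(f|u_i)+\Phi_{u_i}\bigr)\varphi_i^*
-\tfrac12\sum_{i,j,l}(-1)^{p(u_i)p(u_l)}c_{ij}^l\,\varphi_l\varphi_i^*\varphi_j^*,
\end{equation}
where $\{u_i\}$ is a homogeneous basis of $\fg_+$. We need the following facts from \cite[Sections 2 and 4]{KW1}, in which $J^{(u)}$ is the sum of $u$ and an expression quadratic in the ghosts.

\begin{itemize}
\item[(F1)] For $u\in\fg_+$ one has $d\varphi_u=J^{(u)}+(f|u)+(-1)^{p(u)}\Phi_u$. The span $Y^+$ of the $\varphi_u$ and $d\varphi_u$ is closed under the $\lambda$-bracket.
\item[(F2)] The span $Y^-$ of the $J^{(v)}$ ($v\in\fg_\le$), the $\Phi_u$ and the $\varphi^*$ strongly generates a $d$-stable vertex subalgebra $C^-$. Modulo derivatives and normally ordered products, $dJ^{(v)}$ ($v\in\fg_\le$) and $d\Phi_v$ ($v\in\fg_{1/2}$) are, up to sign, the dual ghosts attached to the functional $([f,v]|\,\cdot\,)$ on $\fg_+$.
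\item[(F3)] For $a\in\fg^f$ there is a closed element $J^{\{a\}}\in C^-$ of charge $0$, equal to $J^{(a)}$ modulo derivatives and normally ordered products. Their span $Y_W$ strongly and freely generates a vertex subalgebra $W$, which is isomorphic to the homology of $C$.
\end{itemize}
The proof of (F3) works over $\CC[k]$. So all our constructions make sense over a commutative $\CC$-algebra $R$ with $k\in R$. The present section and the next one hold in this generality.

Fix an even $\sigma$-invariant element $h_0\in\fg_0\cap\fg^f$ such that $\ad h_0$ is diagonalizable with real eigenvalues. One may take $h_0=0$. We choose all generators to be eigenvectors of $\sigma$ and $h_0$. If $v\in C$ has conformal weight $\Delta$ and $h_0$-weight $\beta$, we give the twisted mode $v_{(\mu)}$ the \emph{degree} $\Delta-\beta-\mu-1$. On $\hg$ this is the eigenvalue of $-\ad\cD$, where $\cD=D+x+h_0$. Let $\fu_-$, $\fl$, $\fu_+$ be the parts of $\hg$ of positive, zero and negative degree. Then $\fl$ is finite-dimensional and contains $ft$. For $h_0=0$ it is the sum of the superalgebra $\fg(\sigma)$ of \cite{KW2} and a two-dimensional center. Let $\fl_j$ be the eigenspaces of $\ad x$ in $\fl$, and let $\fl_+=\bigoplus_{j>0}\fl_j$.

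Let $\Gamma$ be the monoid generated by the positive degrees of modes. It has finitely many elements below any bound. A module is \emph{graded} if $M=\bigoplus_rM_r$, the modes of degree $s$ map $M_r$ to $M_{r+s}$, and $r$ runs over finitely many sets $c+\Gamma$ with $c$ real. By a $W$-module we always mean a $\sigma$-twisted one, and irreducibility refers to graded submodules.

Let $\Cl$ be the algebra generated by the degree zero modes of the $\Phi_u$. It is convenient to make the following convention: \emph{$\hg$-modules $M$ and $\fl$-modules $N$ have level $k$ and carry a supercommuting action of $\Cl$}. An ordinary module is put in this form by tensoring it with a $\Cl$-module. The element $\cD$ acts on $N$ by a scalar, and on $M_r$ by a constant minus $r$. The letter $V$ is reserved for an ordinary finite-dimensional $\fl$-module which is a homogeneous subquotient of the tensor algebra of $\fu_-\oplus\fu_+$.

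The formula
\[
a=ut^\mu\ \longmapsto\ \tilde a=ut^\mu+(f|u)+(-1)^{p(u)}\Phi_{u,(\mu)}
\]
defines an action of $\fl_+$ on $N$. Let $F'$ be the Fock module for the modes of $\varphi,\varphi^*,\Phi$ of non-zero degree, with vacuum killed by those of negative degree. For the degree zero modes of $\varphi,\varphi^*$ we use a Fock module $F_0$. It is either $\Fh$, with vacuum killed by the $\varphi^*$, or $\Fc$, with vacuum killed by the $\varphi$. The twisted complex is
\[
C(M)=M\otimes F'\otimes F_0,
\]
and its differential $Q$ is the residue of the twisted field \eqref{eq:d}. Its homology $H(M)=\bigoplus_jH_j(M)$, graded by charge, is a $W$-module.

Let $Q_0$ be the sum of the terms of $Q$ in which all factors have degree zero, and let $\bH(N)$ be the homology of $(N\otimes F_0,Q_0)$. Then $\bH_j(N)$ is $H_j(\fl_+,N)$ for $\Fh$ and $H^{-j}(\fl_+,N)$ for $\Fc$, with respect to the action $\tilde a$. We call $N$ \emph{acyclic} if $\bH_j(N)=0$ for $j\neq0$.

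\begin{lemma}\label{lem:filt}
{\rm(a)} If $N$ is acyclic, so is $V\otimes N$, and $\bH(V\otimes N)$ has a filtration, natural in $N$, with $\dim V$ quotients equal to $\bH(N)$ up to parity.

{\rm(b)} The complex $C(M)_r$ has a finite filtration, natural in $M$, whose associated graded complex is $\bigoplus_sF'_{r-s}\otimes(M_s\otimes F_0,Q_0)$.
\end{lemma}

\begin{proof}
(a) The module $V$ has a full flag on whose quotients $\fl_+$ acts trivially.

(b) Filter by the charge of $F'$. By \eqref{eq:d}, a term of $Q$ which does not lower this charge either belongs to $Q_0$, or is the product of a degree zero mode $\varphi^*$ and an operator $\varphi\varphi^*$ on $F'$. The latter operator raises the $x$-weight of the ghosts in $F'$, so it suffices to refine the filtration by this weight.
\end{proof}

Let $\Ind N$ be the $\hg$-module induced from $\fl+\fu_+$, and $\Coind N$ the graded module coinduced from $\fl+\fu_-$. Both have $N$ as lowest component, placed in degree $0$ unless stated otherwise, and all their components have the form $V\otimes N$. Let $S:\Ind N\to\Coind N$ be the homomorphism which is the identity on $N$, and let $L(N)$ be its image.

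\section{Standard modules over $W_k(\fg,\sigma,x)$}

Let $U$ be the algebra generated by the modes of $u,\varphi,\varphi^*,\Phi$ at level $k$, and let $B$ be its subalgebra generated by those of degree zero. Let $\cM$ be the quotient of $U$ by the left ideal generated by the modes of negative degree. Let $\cM'$ be the quotient by the right ideal generated by the modes of positive degree. These are a $(U,B)$-bimodule and a $(B,U)$-bimodule, and $\cM_0=\cM'_0=B$. The modes of all fields of $C$ act on $\cM$ from the left and on $\cM'$ from the right, because only finitely many terms of a normally ordered product act non-trivially on a given vector. An operator $w$ of degree zero acts on $B$ as multiplication by $w\cdot1=1\cdot w$.

Let $\cM_W\subset\cM$ and $\cM'_W\subset\cM'$ be generated from $1$ by the modes of $W$. They have the same degree zero part $A$. It is a subalgebra of $B$ which supercommutes with $Q_0$, so $\bH(N)$ is an $A$-module.

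For a homogeneous subspace $Y\subset C$, let $Y_{>0}$, $Y_0$, $Y_{\ge0}$, $Y_{<0}$ be the spaces of formal symbols $y_{(\mu)}$, $y\in Y$, of the indicated degrees. An element of $\Sym(Y_{>0})$, and so on, acts on a module as the supersymmetrized product of modes.

\begin{lemma}\label{lem:span}
Let $\mathcal V$ be $C^-$ or $W$, and let $Y$ be a homogeneous space of strong generators of positive conformal weights. Consider a graded twisted $\mathcal V$-module generated by a vector $v$ which is killed by all modes of negative degree. Let $\mathcal F_p$ be the span of the vectors $a^1_{(\mu_1)}\cdots a^s_{(\mu_s)}v$, where the conformal weights of the $a^i\in\mathcal V$ add up to at most $p$. Then $\mathcal F_p$ is spanned by the monomials in $Y_{\ge0}$ of weight at most $p$, applied to $v$. Each monomial may be ordered or symmetrized in any one way.
\end{lemma}

\begin{proof}
By the commutator formula \cite[(1.13)]{KW2}, all modes supercommute on $\mathrm{gr}\,\mathcal F$. Hence those of negative degree act there by zero. The modes of $\partial a$ also act by zero. By \cite[(1.14)]{KW2}, the modes of $:\!ab\!:$ act as sums of products of modes of $a$ and $b$. So $\mathrm{gr}\,\mathcal F$ is a quotient of $\Sym(Y_{\ge0})$.
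\end{proof}

Choose a complement $\mathfrak c$ to $\fg^f$ in $\fg_\le$, stable under $x,h_0,\sigma$. Let $Y'$ be the span of the $J^{(v)}$, $v\in\mathfrak c$, and the $\Phi_u$. Put
\[
Z^-=Y'\oplus dY',\qquad Z=Y^+\oplus Z^-.
\]
These are exact complexes under $d$. We let $\Sym(Z_{>0})=\Sym(Y^+_{>0})\otimes\Sym(Z^-_{>0})$ act by symmetrizing each factor separately.

\begin{proposition}\label{prop:pbw}
Multiplication gives isomorphisms
\begin{gather}
\Sym(Y_{W,0})\simeq A,\qquad \Sym(Y_{W,>0})\otimes A\simeq\cM_W,\label{eq:pbw1}\\
\Sym(Z^-_0)\otimes A\otimes\Sym(Y^+_0)\simeq B,\label{eq:pbw2}\\
\Sym(Z_{>0})\otimes\cM_W\otimes_AB\simeq\cM.\label{eq:pbw3}
\end{gather}
Likewise $A\otimes\Sym(Y_{W,<0})\simeq\cM'_W$ and $B\otimes_A\cM'_W\otimes\Sym(Z_{<0})\simeq\cM'$.
\end{proposition}

\begin{proof}
Filter $\cM$ by giving weight $3$ to the modes of currents and weight $1$ to those of $\varphi,\varphi^*,\Phi$. By the PBW theorem, $\mathrm{gr}\,\cM$ is the symmetric algebra on the modes of non-negative degree. The modes of $J^{(u)}$ and $d\varphi_u$ differ from those of $u$ by operators of weight at most $2$. Hence the monomials in $Y^+_{\ge0}\oplus Y^-_{\ge0}$, ordered or symmetrized in any one way, give a basis of $\cM$. Let $\cM^-$ be the $C^-$-submodule generated by $1$. By Lemma~\ref{lem:span}, the monomials in $Y^-_{\ge0}$ give a basis of $\cM^-$, and
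\begin{equation}\label{eq:step}
\cM\simeq\Sym(Y^+_{>0})\otimes\cM^-\otimes\Sym(Y^+_0).
\end{equation}

Since the gradation is good, $v\mapsto([f,v]|\,\cdot\,)$ is a bijection from $\mathfrak c\oplus\fg_{1/2}$ to $\fg_+^*$. By (F2) and (F3), the space $\widetilde Y=Z^-\oplus Y_W$ therefore maps isomorphically onto $Y^-$ modulo derivatives and normally ordered products. This isomorphism preserves parity, conformal weight and the actions of $\sigma$ and $h_0$. All weights in $Y^-$ are positive, so by induction on the weight $\widetilde Y$ strongly generates $C^-$.

By Lemma~\ref{lem:span}, the monomials in $\widetilde Y_{\ge0}$ of weight at most $p$ and degree $r$ span $\mathcal F_p\cM^-_r$. Their number is finite and equals the number of such monomials in $Y^-_{\ge0}$, which form a basis. So they too form a basis:
\[
\cM^-\simeq\Sym(Z^-_{>0})\otimes\Sym(Y_{W,>0})\otimes\Sym(Z^-_0)\otimes\Sym(Y_{W,0}).
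\]
In particular the monomials in $Y_{W,\ge0}$ are independent. They span $\cM_W$ by Lemma~\ref{lem:span}, which gives \eqref{eq:pbw1}. Substitution in \eqref{eq:step} gives \eqref{eq:pbw2} and \eqref{eq:pbw3}. The proofs of the lemma and of these statements apply to right modules, with the order of factors and the signs of degrees reversed.
\end{proof}

For an $A$-module $E$ define the \emph{standard} and \emph{costandard} $W$-modules
\[
\Ind_WE=\cM_W\otimes_AE,\qquad \Coind_WE=\bigoplus_r\Hom_A\bigl((\cM'_W)_{-r},E\bigr).
\]
The pairing $\cM'_W\times\cM_W\to A$, which is the degree zero part of the product, gives a homomorphism $S_W:\Ind_WE\to\Coind_WE$ equal to the identity on $E$. Let $L_W(E)$ be its image. Every non-zero graded submodule of $\Coind_WE$ meets $E$. Hence $L_W(E)$ is irreducible if $E$ is.

These are the usual objects. Indeed, let $v$ lie in the lowest component of a graded $W$-module $X$. By Lemma~\ref{lem:span} and \eqref{eq:pbw1}, the submodule of $\cM_W\oplus X$ generated by $(1,v)$ projects isomorphically onto $\cM_W$. So the lowest component of $X$ is an $A$-module, and $\Ind_WE$ is the universal module generated by a lowest component $E$. Thus $A$ is the Zhu algebra (cf.\ \cite{DK,G}). The irreducible graded $W$-modules are, up to a shift of degree, the $L_W(E)$ with $E$ irreducible.

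\begin{theorem}\label{th:comp}
For every $\fl$-module $N$ and every $j$ there are isomorphisms
\[
H_j(\Ind N)\simeq\Ind_W\bH_j(N),\qquad H_j(\Coind N)\simeq\Coind_W\bH_j(N),
\]
which identify $H_j(S)$ with $S_W$.
\end{theorem}

\begin{proof}
Let $X=N\otimes F_0$, a $B$-module with differential $Q_0$. The Fock module $F'$ is both induced and coinduced from its vacuum. Therefore $C(\Ind N)=\cM\otimes_BX$ and $C(\Coind N)=\bigoplus_r\Hom_B(\cM'_{-r},X)$. Inclusion and restriction give $W$-linear maps of complexes
\[
\Ind_WX\xrightarrow{\ i\ }C(\Ind N)\xrightarrow{\ S\otimes1\ }C(\Coind N)\xrightarrow{\ \pi\ }\Coind_WX,
\]
where the outer terms have the differential induced by $Q_0$. The composite is the identity on $X$, so it is $S_W$.

By Proposition~\ref{prop:pbw}, the maps
\begin{align*}
\Sym(Z_{>0})\otimes\Ind_WX&\to C(\Ind N),& z\otimes\xi&\mapsto z\,i(\xi),\\
C(\Coind N)&\to\Hom\bigl(\Sym(Z_{<0}),\Coind_WX\bigr),&\xi&\mapsto\bigl(z\mapsto\pm\pi(z\xi)\bigr)
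\end{align*}
are bijective, where $\Hom$ is taken in the graded sense. We have $[Q,y_{(\mu)}]=(dy)_{(\mu)}$, and symmetrization commutes with derivations. So both maps are maps of complexes, if $\Sym(Z_{>0})$ and $\Sym(Z_{<0})$ are given the Koszul differentials induced by $d$. As $Z$ is exact, these Koszul complexes are homotopy equivalent to their scalars. Hence $i$ and $\pi$ are quasi-isomorphisms. Finally, $\Ind_W$ and $\Coind_W$ commute with homology, because $\cM_W$ and $\cM'_W$ are free over $A$.
\end{proof}

\section{Exactness and irreducibility}\label{s:exact}

Call $N$ a \emph{Whittaker module} if each of its vectors is killed by all sufficiently long products of the $\tilde a$, $a\in\fl_+$. Let $G$ be the quotient of $U(\fl)\otimes\Cl$ by the left ideal generated by $K-k$, $\cD$ and the $\tilde a$. It is a Whittaker module, since the $\ad\tilde a$ are locally nilpotent. The next statement is Skryabin's equivalence \cite{S} in our setting. The last step of the proof follows \cite{GG}.

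\begin{proposition}\label{prop:sk}
Let $F_0=\Fc$. Then $G$ is a right $A$-module, and for each $A$-module $E$ the module $G\otimes_AE$ is acyclic, with $\bH(G\otimes_AE)=E$. Every Whittaker module $N$ is isomorphic to $G\otimes_A\bH_0(N)$.
\end{proposition}

\begin{proof}
By (F1), $Y_0^+$ is a Lie superalgebra. So \eqref{eq:pbw2} gives $B/BY_0^+\simeq\Sym(Z_0^-)\otimes A$. The left ideal $BY^+_0$ is generated by the $\tilde a$ and the degree zero modes of $\varphi$, whence $B/BY_0^+=G\otimes\Fc$. This ideal contains $Q_0$. Hence $Q_0$ acts on the quotient as $[Q_0,\,\cdot\,]$, which is the Koszul differential of $\Sym(Z_0^-)$.

Thus $A=\bH_0(G)$ is the space of $\fl_+$-invariants of $G$. Each element of $A$ therefore defines an endomorphism of $G$, which acts on $B/BY_0^+$ as right multiplication. It follows that $(G\otimes_AE)\otimes\Fc\simeq\Sym(Z_0^-)\otimes E$, and this complex has homology $E$.

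If $N$ is Whittaker, the natural map $G\otimes_A\bH_0(N)\to N$ is bijective on invariants. Its kernel is a Whittaker module without invariants, so it is zero. Its cokernel has no invariants either, since $G\otimes_A\bH_0(N)$ is acyclic. So it is zero too.
\end{proof}

Call a class of $\fl$-modules \emph{exact} if it consists of acyclic modules and is closed under subquotients, finite direct sums and the functors $V\otimes-$. By Proposition~\ref{prop:sk}, the Whittaker modules form an exact class for $\Fc$.

\begin{theorem}\label{th:exact}
Fix an exact class.

{\rm(a)} If all components of a graded $\hg$-module $M$ lie in the class, then $H_j(M)=0$ for $j\ne0$. So $H$ is exact on such modules.

{\rm(b)} If $N$ lies in the class, then $H(L(N))=L_W(\bH(N))$.

{\rm(c)} For $\Fc$, the functor $H$ is a bijection from the isomorphism classes of irreducible graded $\hg$-modules with Whittaker components to those of irreducible graded $W$-modules.
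\end{theorem}

\begin{proof}
(a) Fix $r$. We show that $H_j(M)_r=0$ for $j\neq0$ by descending induction on the lowest degree of $M$. The claim is clear if this degree exceeds $r$. All modules below have their degrees in a fixed finite union of sets $c+\Gamma$, so the induction is finite.

Let $N$ be the lowest component of $M$. The kernels and cokernels of the canonical maps $\Ind N\to M$ and $M\to\Coind N$ have larger lowest degree, so the claim holds for them. It holds for $\Ind N$ and $\Coind N$ by Theorem~\ref{th:comp}. The long exact sequences for the first map give $H_j(M)_r=0$ for $j\ne0,1$. Those for the second give $H_j(M)_r=0$ for $j\ne0,-1$.

(b) By (a), $H$ takes the image of $S$ to the image of $H(S)=S_W$.

(c) The irreducible modules on the two sides are the $L(N)$ and the $L_W(E)$, with $N$ and $E$ irreducible. Apply (b) and Proposition~\ref{prop:sk}.
\end{proof}

We turn to highest weight modules. Suppose that $\fg$ is basic (simple Lie algebras included) and that $\fl_0$ is a Lie algebra. Choose a Cartan subalgebra $\hh$ of $\fl_0$ containing $x,h_0,K,D$, and a Borel subalgebra $\mathfrak b$ of $\fl$ with $\hh\subset\mathfrak b\subset\fl_{\le0}$. Then $\mathfrak b+\fu_+$ defines the category $\cO$ of ordinary $\hg$-modules, with irreducible objects $L(\Lambda)$, $\Lambda\in\hh^*$.

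Suppose also that $\fl_{1/2}$ is purely odd, and let $\Sigma$ be an irreducible module over the Clifford algebra $\Cl$. For $M\in\cO$ we write $H(M)$ for $H(M\otimes\Sigma)$, computed with $\Fh$. If $L_0(\Lambda)$ is a finite-dimensional irreducible $\fl_0$-module with highest weight $\Lambda$, put
\begin{equation}\label{eq:NL}
N_\Lambda=\bigl(U(\fl)\otimes_{U(\fl_{\le0})}L_0(\Lambda)\bigr)\otimes\Sigma,\qquad E_\Lambda=\bH(N_\Lambda).
\end{equation}
The PBW filtration shows that $N_\Lambda$ is free over $U(\fl_+)$ for the action $\tilde a$. So it is acyclic, and $E_\Lambda\simeq L_0(\Lambda)\otimes\Sigma$ as a space.

\begin{theorem}\label{th:O}
Assume that $\fl_0=\hh$ and that one of the following holds:
\begin{itemize}
\item[\rm(i)] $\fl$ is a Lie algebra and $\fl_{1/2}=0$, so that $ft$ is principal in $\fl$;
\item[\rm(ii)] $\fl$ is the sum of $osp(1|2)$ and its center.
\end{itemize}
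Then $H_j(M)=0$ for all $M\in\cO$ and $j\neq0$. If the Verma $\fl$-module with highest weight $\Lambda$ is irreducible, then $H(L(\Lambda))=L_W(E_\Lambda)$. Otherwise $H(L(\Lambda))=0$.
\end{theorem}

\begin{proof}
A module in $\cO$ is a direct sum of graded modules, whose components are unions of modules from the category $\cO$ of $\fl$. By Theorem~\ref{th:exact} it suffices to prove two things: modules from the latter category are acyclic, and $\bH$ kills the irreducible ones which are not Verma modules. In case (i) this is Kostant's theorem \cite{Ko2}, in the homological form of \cite[Section 2]{A2}.

In case (ii), $U(\fl_+)=\CC[a]$ with $0\neq a\in\fl_{1/2}$. So $\bH_1$ and $\bH_0$ are the kernel and cokernel of $\tilde a$, and the other $\bH_j$ vanish. The operator $\tilde a$ is the sum of an invertible element of $\Cl$ and an operator which raises the eigenvalue of $x$. It is therefore injective whenever $x$ is diagonalizable, and bijective on finite-dimensional modules. An irreducible highest weight $osp(1|2)$-module is either finite-dimensional or a Verma module.
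\end{proof}

\section{The determinant formulas}

Let $E$ be an $A$-module which is free of finite rank over $R$. The \emph{determinant} ${\det}_r(E)$ is the determinant of
\[
S_W:(\Ind_WE)_r\to(\Coind_WE)_r .
\]
Both sides are free, and we shall see that their ranks agree. So ${\det}_r(E)$ is defined up to a unit of $R$. Define the partition function by
\[
\sum_rP(r)q^r=\ch\Sym(Y_{W,>0}).
\]
If $E$ has a contravariant form with Gram determinant $g_E$, then the induced form on $(\Ind_WE)_r$ has Gram determinant $g_E^{P(r)}{\det}_r(E)$.

Let $\{e_i\}$ and $\{e^i\}$ be dual bases of $\fu_-$ and $\fu_+$. The twisted Sugawara construction \cite[(1.15)]{KW2}, with the denominator cleared, gives for every $k$ a Casimir operator
\[
\Omega=\Omega_0+2\sum_ie_ie^i
\]
which commutes with $\hg$. Here $\Omega_0$ is the sum of the quadratic Casimir element of $\fl$ and a central element of $\fl$. In this formula and in the next proof we omit the signs given by the usual sign rule.

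Let $\partial$ be the differential of $\fu_-$-homology on $\Wedge\fu_-\otimes M$. Let $\partial^*$ be the differential of $\fu_+$-cohomology on the same space, obtained by identifying $\fu_+^*$ with $\fu_-$. Both commute with $\fl$. We need Kostant's identity \cite{Ko1} for $\hg$.

\begin{lemma}\label{lem:lap}
For a graded $\hg$-module $M$ one has $\partial\partial^*+\partial^*\partial=\frac12(1\otimes\Omega-\Omega_0)$, where $\Omega_0$ acts diagonally.
\end{lemma}

\begin{proof}
Let $\varepsilon_i$ be exterior multiplication by $e_i$ and $\iota_i$ the dual contraction. Write $\partial=\sum\iota_i\otimes e_i+\partial_0\otimes1$ and $\partial^*=\sum\varepsilon_i\otimes e^i+\partial_0^*\otimes1$. The left-hand side equals
\begin{multline*}
\sum1\otimes e_ie^i+\sum\varepsilon_j\iota_i\otimes[e^j,e_i]\\
+\sum[\iota_i,\partial_0^*]\otimes e_i+\sum[\partial_0,\varepsilon_j]\otimes e^j+[\partial_0,\partial_0^*]\otimes1 .
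\end{multline*}
By Cartan's formulas, $[\iota_i,\partial_0^*]$ is the coadjoint action of $e^i$ and $[\partial_0,\varepsilon_j]$ is the adjoint action of $e_j$. By invariance of the form, the third and fourth sums cancel the $\fu_-$- and $\fu_+$-components of the second. The $\fl$-component of the second sum is $-\sum_aw^a\otimes w_a$, for dual bases $\{w_a\}$, $\{w^a\}$ of $\fl$.

So the two sides differ by $\Theta\otimes1$, where $\Theta$ does not depend on $M$, preserves each $\Wedge^p\fu_-$, and vanishes for $p=0$. Both sides commute with $\partial$. Taking $M$ free over $U(\fu_-)$, we find that $\Theta$ commutes with all $\iota_i$. Hence $\Theta=0$ by induction on $p$.
\end{proof}

Let $N$ be an acyclic $\fl$-module with $\bH(N)=E$, for either choice of $F_0$. By Proposition~\ref{prop:sk} we can always take $N=G\otimes_AE$. The operator $\Box=\frac12(1\otimes\Omega_0-\Omega_0)$ on $V\otimes N$ commutes with $\fl$ and $\Cl$. So it acts on $\bH(V\otimes N)$, which is free of rank $\dim V\cdot\mathrm{rk}\,E$. Put
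\[
\kappa(V)=\det\bigl(\Box\mid\bH(V\otimes N)\bigr)\in R .
\]
This is multiplicative in short exact sequences. Let $\Psi_s$ be the part of degree $s$ of the virtual $\fl$-module
\[
\Psi=\sum_{p\ge1}(-1)^{p+1}\,p\,\bigl[\Wedge^p\fu_-\otimes\Sym\fu_-\bigr].
\]

\begin{theorem}\label{th:det}
Let $\fg,x,f,\sigma,h_0$ be arbitrary, and let $R$ be a unique factorization domain. Assume that $\kappa(V)\ne0$ for all $V$ of positive degree. Then, up to a unit of $R$,
\[
{\det}_r(E)=\prod_{s>0}\kappa(\Psi_s)^{P(r-s)} .
\]
\end{theorem}

\begin{remark}\label{rem:gen}
The assumption on $\kappa$ can always be arranged. Replace $R$ by $R[z]$ and tensor $N$ with the character $z(\cD|\,\cdot\,)$ of $\fl$. This changes $k$ to $k+z$, and adds $sz$ to $\Box$ when $V$ has degree $s$. The product in the theorem is then a polynomial in $z$, whose value at $z=0$ is ${\det}_r(E)$.
\end{remark}

\begin{proof}
We may assume that $E\ne0$ and, after localizing, that $R$ is a discrete valuation ring with valuation $v$. Fix $r>0$ and put
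\[
\cK_p=\bH\bigl((\Wedge^p\fu_-\otimes\Ind N)_r\bigr),\qquad
\cK'_p=\bH\bigl((\Wedge^p\fu_-\otimes\Coind N)_r\bigr).
\]
These are free of finite rank and vanish for large $p$. The map $S$ induces maps $S_p:\cK_p\to\cK'_p$ which commute with $\partial$ and $\partial^*$.

The module $\Ind N$ is free over $U(\fu_-)$, and $\Coind N$ is cofree over $U(\fu_+)$. The functor $\bH$ preserves exactness of bounded complexes of acyclic modules. Hence $(\cK,\partial)$ and $(\cK',\partial^*)$ are exact.

The Casimir operator acts on $\Ind N=\Sym\fu_-\otimes N$ as $1\otimes\Omega_0$. So by Lemma~\ref{lem:lap} we have $\partial\partial^*+\partial^*\partial=\Box$ on $\cK$, and this operator is injective. Thus $(\cK,\partial^*)$ is exact over the field of fractions. By induction on $r$ and Lemma~\ref{lem:filt}(a), the $S_p$ with $p\ge1$ are bijective over this field. Hence so is $S_0$. Put $a_r=v(\det S_0)$ and $a_0=0$.

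Let $I_p\subset\cK_p$ be the kernel of $\partial$, and let $b_p=v(\det\Box|_{I_p})$. The exact sequence $0\to I_p\to\cK_p\to I_{p-1}\to0$ gives
\[
v(\det\Box|_{\cK_p})=b_p+b_{p-1}.
\]
On $I_p$ we have $\partial\partial^*=\Box$. Hence the submodules $\cK''_p=I_p\oplus\partial^*I_{p-1}$ form an exact complex under $\partial^*$, and $\partial$ identifies $\cK_p/\cK''_p$ with $I_{p-1}/\Box I_{p-1}$. So $\cK'/S\cK''$ is an exact complex whose $p$-th term has length $v(\det S_p)+b_{p-1}$. Its Euler characteristic vanishes, and we obtain
\[
\sum_p(-1)^pv(\det S_p)=\sum_p(-1)^pb_p=\sum_p(-1)^{p+1}p\,(b_p+b_{p-1})=v(\kappa(\Psi_r)).
\]
By Lemma~\ref{lem:filt}(a), $v(\det S_p)=\sum_s a_s\dim(\Wedge^p\fu_-)_{r-s}$. The series $\sum_p(-1)^p\ch\Wedge^p\fu_-$ is inverse to $\ch\Sym\fu_-$. Therefore
\begin{equation}\label{eq:a}
\sum_ra_rq^r=\ch\Sym\fu_-\cdot\sum_{s>0}v(\kappa(\Psi_s))q^s .
\end{equation}

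Let $\chi(q)$ be the character of $F'$, in which vectors of charge $j$ are counted with the sign $(-1)^j$. Apply Lemma~\ref{lem:filt}(b) to the cone of $C(\Ind N)_r\to C(\Coind N)_r$. It shows that the homology of the cone has finite length, with Euler characteristic the coefficient of $q^r$ in $\chi(q)\sum_sa_sq^s$. By Theorem~\ref{th:comp}, this homology consists of the kernel and the cokernel of $S_W$ in degree $r$. The kernel is a torsion submodule of a free module, so it is zero. Thus the ranks agree, and
\[
\sum_rv({\det}_r(E))\,q^r=\chi(q)\sum_ra_rq^r .
\]
Finally, counting ranks in Lemma~\ref{lem:filt}(b) and Theorem~\ref{th:comp} for $\Ind N$ gives $\chi(q)\ch\Sym\fu_-=\sum_rP(r)q^r$. Together with \eqref{eq:a}, this proves the theorem.
\end{proof}

We now evaluate $\kappa$. Let $\fg$ be basic, let $\fl_0$ be a Lie algebra, and choose $\hh$ and $\mathfrak b$ as in Section~\ref{s:exact}. Then $\Omega_0$ acts on an $\fl$-module with highest weight $\mu$ by $c(\mu)=(\mu|\mu+2\hr\,)$, where $\hr$ is the Weyl vector of $\hg$. For a root $\alpha$ of $\fu_+$ put $|\alpha|=\alpha(\cD)$. We consider two kinds of families.

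\begin{itemize}
\item[(I)] The space $\fl_{1/2}$ is purely odd and $E=E_\Lambda$, as in \eqref{eq:NL}. Here $\Lambda=\Lambda^0+\zeta$, the weight $\Lambda^0$ is fixed, and $\zeta$ runs over the characters of $\fl_0$.
\item[(II)] The superalgebra $\fl$ is a Lie algebra, $E^0$ is any irreducible finite-dimensional $A$-module, and $E=\bH(N^0\otimes\zeta)$ with $N^0=G\otimes_AE^0$. Here $\zeta$ runs over the characters of $\fl$. By Proposition~\ref{prop:sk} and Schur's lemma, $N^0$ has a central character. We put $\Lambda=\Lambda^0+\zeta$, where $\Lambda^0$ is a maximal weight with this central character.
\end{itemize}
In both cases $R$ is the ring of polynomials in $\zeta$, and $k=\Lambda(K)$.

\begin{theorem}\label{th:roots}
For these families, ${\det}_r(E)$ is given by \eqref{eq:main} up to a non-zero constant factor. In case {\rm(I)},
\[
m(\nu)=\dim\Sigma\cdot\prod_\beta\frac{(\Lambda+\nu+\hr\,|\beta)}{(\hr\,|\beta)},
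\]
where $\beta$ runs over the positive roots of $\fl_0$. In case {\rm(II)}, $m$ is the integer-valued function constructed in the proof, and $m(0)=\dim E^0$.
\end{theorem}

\begin{proof}
The characters $z(\cD|\,\cdot\,)$ occur among the $\zeta$, so Theorem~\ref{th:det} applies by Remark~\ref{rem:gen}. We claim that
\begin{equation}\label{eq:kappa}
\kappa(V)=\prod_\nu\Bigl(\tfrac12\bigl(c(\Lambda)-c(\Lambda+\nu)\bigr)\Bigr)^{m(\nu)\dim V_\nu},
\end{equation}
where $V_\nu$ are the weight spaces of $V$. The claim implies \eqref{eq:main}. Indeed, $\ch\Psi$ is the logarithmic derivative at $z=-1$ of
\[
\sum_pz^p\ch\Wedge^p\fu_-=\prod_\alpha\bigl(1+\tilde p(\alpha)ze^{-\alpha}\bigr)^{\tilde p(\alpha)},
\]
so that $\ch\Psi=\sum_\alpha\sum_{n\ge1}\tilde p(\alpha)^{n+1}e^{-n\alpha}$. Moreover,
\[
c(\Lambda)-c(\Lambda-n\alpha)=n\bigl(2(\Lambda+\hr\,|\alpha)-n(\alpha|\alpha)\bigr).
\]

In case (I), $V\otimes N_\Lambda$ is filtered by the $N_\mu$, where $L_0(\mu)$ runs over the constituents of $V\otimes L_0(\Lambda)$. Each of them contributes the eigenvalue $c(\mu)$ of $\Omega_0$ with multiplicity $\dim\Sigma\cdot\dim L_0(\mu)$. Under the shifted action of the Weyl group of $\fl_0$, the function $c$ is invariant and the dimension polynomial is anti-invariant. So \eqref{eq:kappa} follows from Brauer's formula for the tensor product.

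In case (II) we may assume that the center of $\fl$ acts on $V$ by a character. Then $\zeta$ shifts all eigenvalues on both sides of \eqref{eq:kappa} by the same amount. So it suffices to compare their multiplicities for $\zeta=0$.

Consider the projective functors, that is, the direct summands of the functors of tensoring with finite-dimensional modules, restricted to modules with the central character of $\Lambda^0$. Let $M_\fl(\mu)$ denote a Verma $\fl$-module. By \cite[Theorems 3.3 and 3.5]{BG}, a projective functor is a finite direct sum of indecomposable ones. An indecomposable functor $T$ takes $M_\fl(\Lambda^0)$ to an indecomposable projective object of the category $\cO$ of $\fl$, and this object determines $T$ up to isomorphism.

The indecomposable projectives form a basis of the Grothendieck group. So there is an integer-valued linear functional $\ell$ on this group such that
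\[
\ell\bigl[T\,M_\fl(\Lambda^0)\bigr]=\dim\bH(T\,N^0)
\]
for all projective functors $T$. Put $m(\nu)=\ell[M_\fl(\Lambda^0+\nu)]$. Now let $T$ be the generalized eigenspace of $\Omega_0$ on $V\otimes-$ with eigenvalue $\gamma$. The class of $T\,M_\fl(\Lambda^0)$ is $\sum\dim V_\nu\,[M_\fl(\Lambda^0+\nu)]$, the sum being over the $\nu$ with $c(\Lambda^0+\nu)=\gamma$. Hence $\gamma$ occurs on $\bH(V\otimes N^0)$ with multiplicity $\sum m(\nu)\dim V_\nu$, summed over the same $\nu$. This is \eqref{eq:kappa}.
\end{proof}

\section{Examples}

\subsection{Nilpotent elements which are principal in $\fl$}

If $\fl_0=\hh$ and $\fl_{1/2}$ is purely odd, then $m$ is the constant $\dim\Sigma$. If in addition $\fg$ is a Lie algebra, the $E_\Lambda$ are one-dimensional, the $\Ind_WE_\Lambda$ are the Verma modules, and all exponents in \eqref{eq:main} are non-negative. Hence $\Ind_WE_\Lambda$ is irreducible if and only if
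\[
2(\Lambda+\hr\,|\alpha)\ne n(\alpha|\alpha)\quad\text{for all roots $\alpha$ of $\fu_+$ and all $n\geq1$.}
\]
For $\fg=s\ell_N$ and inner $\sigma$, every nilpotent element is covered by a suitable $h_0$.

\subsection{The subregular element of $G_2$}

This element is not principal in any Levi subalgebra. Take $\sigma=1$ and $h_0=0$. Then $\fl\simeq G_2\oplus\CC^2$, and $\fl_0$ has a single positive root $\beta$. We have $\sum_rP(r)q^r=\prod_{n\ge1}(1-q^n)^{-4}$, and for the modules $E_\Lambda$ formula \eqref{eq:main} holds with
\[
m(-n\alpha)=\dim E_\Lambda-2n(\alpha|\beta)/(\beta|\beta).
\]

\subsection{Minimal gradations}\label{s:min}

Let $x=\theta/2$, and let $\sigma$, $h_0$ and $\epsilon(\sigma)\in\{0,1\}$ be as in \cite[Section 4]{KW2}. We may take $h_0$ small and generic. Then $\fl_0=\hh$, and $\fl$ is the sum of its center and $s\ell_2$ or $osp(1|2)$, according as $\epsilon(\sigma)=0$ or $1$. The triangular decomposition and the functor $H$ of Theorem~\ref{th:O} are those of \cite{KW2}. The graded components of $\Ind_WE_\Lambda$ are its weight spaces.

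Let $\epsilon(\sigma)=1$. Then $A$ has a single odd generator $G_0^{\{f'\}}$, and $\varphi_0$ is defined in \cite{KW2} as the eigenvalue of $-(k+h^\vee)^{-1}[G_0^{\{f'\}},G_0^{\{f'\}}]$ on the highest weight vector. Put
\[
y=\Lambda(x)-\tfrac k2-\tfrac14 .
\]
Let $h$ and $\lambda^\natural$ be the $L_0$-eigenvalue and the $\mathfrak h^\natural$-weight of $E_\Lambda$. In the notation of \cite{KW2}, formula (4.16) and Proposition~4.2(a) of that paper read
\begin{equation}\label{eq:h}
\frac{y^2}{k+h^\vee}=h-\frac{|\lambda^\natural+\gamma^\natural_{1/2}-\gamma'^\natural|^2-\frac12(k+\frac12)^2-|\gamma'^\natural|^2}{2(k+h^\vee)}-s_\fg-s_{\rm gh}.
\end{equation}

\begin{theorem}\label{th:min}
{\rm(a)} If $\epsilon(\sigma)=1$, then $\varphi_0$ equals the right-hand side of \eqref{eq:h}, as conjectured in \cite[Remark 4.2(c)]{KW2}.

{\rm(b)} For all $\sigma$ and $k$, we have $H_j(M)=0$ for $M\in\cO$ and $j\ne0$. The module $H(L(\Lambda))$ is zero if and only if $k-2\Lambda(x)\in\ZZ_+$. Otherwise it is irreducible, unless $\epsilon(\sigma)=1$ and $y=0$. In that case it is the direct sum of two irreducible modules which differ by parity.
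\end{theorem}

\begin{proof}
(a) We have $\Cl=\CC\oplus\CC\Phi$, with $\Phi^2$ a non-zero scalar, and $\Sigma=\Cl$. The subspace $v_\Lambda\otimes\Sigma\otimes|0\rangle$ of $N_\Lambda\otimes\Fh$, where $v_\Lambda$ is the highest weight vector, maps isomorphically onto $E_\Lambda$. The elements of $A$ are polynomials in $\Phi$ and the degree zero modes of the $J^{(v)}$, $v\in\fg_\le$. The modes of negative $x$-weight kill this subspace, and those with $v\in\fg_0$ act on it by affine functions of $\Lambda$. So the even elements of $A$ act by scalars, and $G_0^{\{f'\}}$ acts as $g(\Lambda)\Phi$ for a polynomial $g$. Hence $(k+h^\vee)\varphi_0$ is a constant multiple of $g^2$.

On the other hand, by \cite[(4.6)]{KW2} the difference $\varphi_0-h$ depends only on $k$ and $\lambda^\natural$. So \eqref{eq:h} gives
\[
(k+h^\vee)\varphi_0=y^2+b(k,\lambda^\natural)
\]
for some function $b$. The variable $y$ is independent of $k$ and $\lambda^\natural$, and $y^2+b$ is the square of a polynomial in $y$ only if $b=0$. This proves (a). It also shows that $g$ is a non-zero constant multiple of $y$, for all $k$.

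(b) Apply Theorem~\ref{th:O}. The Verma $\fl$-module is reducible exactly when $(\Lambda|\delta-\theta)=k-2\Lambda(x)\in\ZZ_+$. If $\epsilon(\sigma)=0$, then $E_\Lambda$ is one-dimensional. If $\epsilon(\sigma)=1$, the proof of (a) shows that $E_\Lambda$ is irreducible for $y\neq0$, and is the direct sum of its even and odd parts for $y=0$.
\end{proof}

\begin{remark}
For the Ramond twist, part (b) is the extension of Arakawa's theorem conjectured in \cite{KMP1}. If parity is disregarded and $\epsilon(\sigma)=1$, then $E_\Lambda$ splits into the two eigenspaces of $\Phi$. So in that convention a non-zero $H(L(\Lambda))$ is always a sum of two irreducible modules.
\end{remark}

\begin{remark}
To recover \cite[Theorem 4.2]{KW2} from \eqref{eq:main}, multiply the factors attached to $\alpha$ and to its reflection in $\delta-\theta$ whenever $\alpha(x)>0$. This gives the factors (4.9) and (4.10) of that paper, while the real roots with $\alpha(x)=0$ give (4.8). One has $m\cdot P=P_{W,\sigma}$, and the power of $\varphi_0$ is the factor $g_E^{P(r)}$. The power of $k+h^\vee$ depends on the normalization of the generators of $W$.
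\end{remark}

\end{document}
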